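\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cllry}[thrm]{Corollary}
\newtheorem{lmma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thrm]{Remark}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbe}{\mathbb E}
\newcommand{\bbp}{\mathbb P}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Var}{\operatorname{Var}}

\title{A short Poissonization proof of the limit theorem behind
sieve-based confidence bands for L\'evy densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider projection estimators of a L\'evy density, computed from
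high-frequency observations on a window that excludes the origin.
Figueroa-L\'opez [\emph{Bernoulli} \textbf{17} (2011) 643--670] proved that, for
piecewise constant and piecewise linear sieves, their maximal deviation has a
Gumbel limit. His proof uses the Koml\'os--Major--Tusn\'ady construction and a chain
of Gaussian processes. We give a short proof that needs neither. Since an increment
rarely falls in the window, those that do are close in total variation to a Poisson
process. The cells of the sieve are then independent, and each contributes only two
or four one-dimensional tail probabilities. The deepest result used without proof is
the classical Berry--Esseen inequality, and the hypotheses are weaker than the
original ones. We also recover the pointwise central limit theorem and the extension
to sieves of any fixed degree.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

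L\'evy processes are the basic models for random evolutions with jumps, notably for
the logarithms of asset prices. The law of such a process $X=\{X_t\}_{t\ge0}$ is
specified by a drift, a Gaussian variance and a L\'evy measure $\nu$, where $\nu(A)$
is the expected number of jumps with size in $A$ during one unit of time. We assume
throughout that $\nu(\dd x)=s(x)\,\dd x$, and call $s$ the \emph{L\'evy density}.

For every $\varepsilon>0$, the L\'evy--It\^o decomposition gives
\begin{equation}\label{LI}
X_t=R_t+V_t ,
\end{equation}
where $V$ is the compound Poisson process formed by the jumps of modulus greater than
$\varepsilon$, and $R$ is an independent L\'evy process with all moments finite.
For constants $\gamma$ and $\sigma$, and all real $\theta$,
\begin{equation}\label{LK}
\frac1t\log\bbe e^{\theta R_t}
=\gamma\theta+\frac{\sigma^2\theta^2}{2}
+\int_{|x|\le\varepsilon}(e^{\theta x}-1-\theta x)\,\nu(\dd x)
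\end{equation}
(see \cite{Sato}, Theorems 19.2 and 25.17).

\subsection{The statistical problem and the method of proof}

We wish to estimate $s$ on a window $D=[a,b]\subset\bbr\setminus\{0\}$ from the
increments $\xi_r=X_{t_r}-X_{t_{r-1}}$, where $0=t_0<\dots<t_n=T$. The horizon $T$
tends to infinity and the mesh $\bar\pi=\max_r(t_r-t_{r-1})$ tends to zero.

Let $h=(b-a)/m$, $x_i=a+ih$ and $I_i=[x_{i-1},x_i)$, and let $\tau_i$ be the
increasing affine map of $I_i$ onto $[-1,1)$. For a polynomial $p$, write
\[
p^{[i]}(x)=p(\tau_i(x))\one_{I_i}(x),\qquad
\langle p\rangle=\frac12\int_{-1}^1p(w)\,\dd w,\qquad
\|p\|^2=\langle p^2\rangle .
\]
Let $Q_j$ be the Legendre polynomials, normalized by $Q_j(1)=1$. They are orthogonal,
with $\|Q_j\|^2=1/(2j+1)$, $Q_j(-z)=(-1)^jQ_j(z)$ and $|Q_j|\le1$ on $[-1,1]$.
Fix a degree $k$ and put
\[
K_z(w)=\sum_{j=0}^k(2j+1)Q_j(z)Q_j(w),\qquad z\in[-1,1].
\]
Then $\langle K_zp\rangle=p(z)$ whenever $\deg p\le k$, and
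$\|K_z\|^2=K_z(z)\in[1,(k+1)^2]$. The \emph{projection estimator} of \cite{FL}, on the
sieve of piecewise polynomials of degree at most $k$, is
\begin{equation}\label{est}
\hat s(x)=\frac1{Th}\sum_{r=1}^nK_z^{[i]}(\xi_r),
\qquad x\in I_i,\quad z=\tau_i(x).
\end{equation}

The main result of Figueroa-L\'opez (\cite{FL}, Theorem 4.1) is a Gumbel limit for
$\sup_x s^{-1/2}(x)|\hat s(x)-\bbe\hat s(x)|$ when $k=0$ or $k=1$. Following Bickel and
Rosenblatt \cite{BR}, he replaces the empirical process by a Brownian bridge, using
the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}. He then passes through seven
Gaussian processes, using L\'evy's modulus of continuity and stochastic integration by
parts, and concludes with the theory of bivariate Gaussian extremes. Konakov and Panov
\cite{KP} treated all degrees, as well as other bases. They take the small-time
estimate of \cite{FL} as an input, also reduce the problem to a Gaussian process, and
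analyze that process by the double sum method; see \cite{KPP} for a refinement in
density estimation. Kato and Kurisu \cite{KK} obtained bootstrap bands for a different,
spectral, estimator from Gaussian approximation theorems for suprema of empirical
processes.

Our proof constructs no Gaussian process. It rests on the fact that an increment falls
in $D$ with probability $O(\bar\pi)$, so that the sample can be replaced by a Poisson
sample at no cost. The ingredients are classical, and our contribution is to show that
they suffice. For histograms, the Gumbel law is due to Smirnov \cite{Smirnov}; see
\cite{FD,Freedman} for direct treatments of histograms and of multinomial maxima, and
\cite{KSC} for the Poissonization of cell counts. Poisson approximation of a sample
restricted to a rare set is well known \cite{BH,Reiss}, as is the conditioning argument
by which we prove it (see, e.g., \cite{DM}). Our tail estimate is obtained by
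Cram\'er's change of measure (\cite{Cramer}; \cite{Feller}, Section XVI.7). We prove
both facts in the form needed, and we use no result of \cite{FL}.

Section \ref{SecSmall} states a small-time estimate, and Section \ref{SecPoint} the
pointwise limit theorem. The main theorem is in Section \ref{SecBands}. The proofs are
in three appendices. The main theorem requires only Appendix \ref{AppA} and the first
three proofs of Appendix \ref{AppC}. The letter $C$ denotes a finite constant that may
change from line to line.

\section{A small-time estimate for intervals}\label{SecSmall}

The following variant of \cite{FL}, Proposition 2.1 and Lemma B.1, is all that we need
to know about the law of $X_t$. It is proved in Appendix \ref{AppA}.

\begin{prop}\label{small}
Suppose that $s$ is Lipschitz on an open set containing $D$. Then, uniformly over
$0<t\le1$ and intervals $J\subset D$,
\begin{equation}\label{interval}
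\bbp(X_t\in J)=t\,\nu(J)+O(t^2).
\end{equation}
Consequently, for every polynomial $p$, every cell $I_i$ and every
$x\in[x_{i-1},x_i]$,
\begin{equation}\label{moment}
\frac1t\,\bbe p^{[i]}(X_t)=\int p^{[i]}\,\dd\nu+O(t)
=h\,s(x)\langle p\rangle+O(h^2+t).
\end{equation}
The constants depend only on the law of $X$, on $D$, and on a bound for $|p|+|p'|$ on
$[-1,1]$.
\end{prop}

\section{The pointwise limit theorem}\label{SecPoint}

Write $\alpha=\ell+\alpha'$, where $\ell\ge0$ is an integer and $0<\alpha'\le1$. We say
that $s$ is \emph{$\alpha$-smooth} if $s^{(\ell)}$ exists on $(a,b)$ and is H\"older
continuous there with exponent $\alpha'$. The next result is Theorem 3.1 of \cite{FL}.
Its proof, in Appendix \ref{AppB}, is a condensed form of the original one.

\begin{thrm}\label{point}
Suppose that $s$ is Lipschitz on an open set containing $D$ and is $\alpha$-smooth,
with $1\le\alpha\le k+1$. Let $m$, the sampling times and a constant $c_T$ depend on
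$T$ in such a way that, as $T\to\infty$,
\[
c_T\to\infty,\qquad c_T^2m/T\to1,\qquad c_Tm\bar\pi\to0,\qquad c_Tm^{-\alpha}\to0 .
\]
Fix $x\in(a,b)$ with $s(x)>0$, and let $z$ be as in \eqref{est}. Then, in
distribution,
\[
\frac{c_T}{\|K_z\|}\bigl(\hat s(x)-s(x)\bigr)\longrightarrow
\mathcal N\Bigl(0,\frac{s(x)}{b-a}\Bigr).
\]
In particular, this holds for $c_T=T^\beta$, $m=\lfloor T^{1-2\beta}\rfloor$ and
$\bar\pi=T^{-\beta'}$, if $0<\beta<\alpha/(2\alpha+1)$ and $\beta'>1-\beta$.
\end{thrm}

\section{The uniform limit theorem and confidence bands}\label{SecBands}

Now let the observations be evenly spaced, with span $\delta=T/n$, and let $T=T_n$ and
$m=m_n$ depend on $n$. The statistic of interest is
\begin{equation}\label{Mn}
M_n=\frac{\sqrt{Th}}{k+1}\,\sup_{x\in[a,b)}
\frac{|\hat s(x)-\bbe\hat s(x)|}{\sqrt{s(x)}} .
\end{equation}
(In \cite{FL} the supremum includes the point $b$, at which $\hat s$ vanishes
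identically.) Our approach has three parts:
\begin{enumerate}
\item[(1)] for $k\le1$, the supremum over one cell is essentially a maximum of two or
four centered sums;
\item[(2)] after Poissonization, different cells are independent;
\item[(3)] each sum has a normal tail at the relevant level, and two sums from the same
cell are rarely large together.
\end{enumerate}
The norming constants are the usual ones,
\[
a_m=(2\log m)^{1/2},\qquad
b_m=a_m-\frac{\log\log m+\log4\pi}{2a_m}.
\]
Here is the main theorem. It is proved in Appendix \ref{AppC}.

\begin{thrm}\label{main}
Suppose that $s$ is positive on $D$ and Lipschitz on an open set containing $D$. Let
$m\to\infty$ and $T\to\infty$ in such a way that
\[
\textup{(i)}\quad\delta\,m\log m\to0,\qquad\qquad
\textup{(ii)}\quad\frac{m\log^3m}{T}\to0 .
\]
Then, for $k\in\{0,1\}$ and every $y\in\bbr$,
\begin{equation}\label{gumbel}
\lim_{n\to\infty}\bbp\bigl(a_m(M_n-b_m)\le y\bigr)=e^{-\kappa'e^{-y}},
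\end{equation}
where $\kappa'=2$ if $k=0$ and $\kappa'=4$ if $k=1$.
\end{thrm}

\begin{remk}
Theorem \ref{main} contains Theorem 4.1 of \cite{FL}. The factor $\sqrt{Th}/(k+1)$ in
\eqref{Mn} is the quantity $\kappa\bar T_n^{1/2}$ of that paper. The growth conditions
imposed there are
\[
\delta\log\delta\cdot m\log m\to0,\qquad T^{-1}\log^2n\cdot m\log m\to0 .
\]
They are understood within the high-frequency scheme $\delta\to0$, which is adopted in
Section 1.2 of \cite{FL} and used in its proof. The first condition therefore implies
(i). The second gives $m\le T\le n$ for large $n$, and hence implies (ii). We do not
need the further assumptions of \cite{FL} that $\sigma\ne0$ or $\nu(\bbr)=\infty$, that
$s$ is bounded outside every neighborhood of $0$, and that $s$ is differentiable.
\end{remk}

To obtain a band for $s$ itself, the bias must be negligible. We impose directly the
condition with which the proof of Corollary 4.2 in \cite{FL} ends, instead of the
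condition printed in that corollary.

\begin{cllry}\label{band}
In the setting of Theorem \ref{main}, suppose also that $s$ is $\alpha$-smooth, with
$1\le\alpha\le k+1$, and that
\[
(T\log m/m)^{1/2}\,(m\delta+m^{-\alpha})\to0 .
\]
Then, with probability tending to $e^{-\kappa'e^{-y}}$,
\[
|\hat s(x)-s(x)|\le\frac{k+1}{\sqrt{Th}}\Bigl(b_m+\frac y{a_m}\Bigr)\sqrt{s(x)}
\qquad\text{for all }x\in[a,b).
\]
\end{cllry}

Solving this inequality for $s(x)$ gives the confidence band. Finally, a short
convexity argument covers the higher degrees. These were left open in \cite{FL} and
treated, under different growth conditions, in \cite{KP}.

\begin{prop}\label{higher}
Theorem \ref{main} and Corollary \ref{band} hold for every fixed $k\ge2$, with
$\kappa'=4$.
\end{prop}

\appendix

\section{Proof of Proposition \ref{small}}\label{AppA}

As in \cite{FL}, we condition on the number of large jumps. Choose $\varepsilon>0$ so
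that $|x|\ge4\varepsilon$ on $D$ and $s$ is Lipschitz on
$[a-\varepsilon,b+\varepsilon]$. Let $\nu_\varepsilon$ be the restriction of $\nu$ to
$\{|x|>\varepsilon\}$, let $\lambda$ be its total mass, and put
$g(r)=\nu_\varepsilon(J-r)$. The process $V$ in \eqref{LI} has two or more jumps in
$[0,t]$ with probability at most $\lambda^2t^2/2$. Hence
\begin{equation}\label{split}
\bbp(X_t\in J)=e^{-\lambda t}\,\bbp(R_t\in J)+te^{-\lambda t}\,\bbe g(R_t)+O(t^2).
\end{equation}

The right-hand side of \eqref{LK} is at most
$C(1+\theta^2)e^{\varepsilon|\theta|}\le Ce^{2\varepsilon|\theta|}$. Take $\theta\ge0$
with $e^{2\varepsilon\theta}=1/t$. Then $\bbe e^{\pm\theta R_t}\le e^C$, and Markov's
inequality gives
\[
\bbp(R_t\in J)\le\bbp(|R_t|\ge4\varepsilon)\le2e^Ce^{-4\varepsilon\theta}=2e^Ct^2 .
\]

Next, let $c\le d$ be the endpoints of $J$. For $|r|\le\varepsilon$ we have
$g(r)=\int_{c-r}^{d-r}s(x)\,\dd x$. Thus $g'(r)=s(c-r)-s(d-r)$ is bounded and Lipschitz
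on $[-\varepsilon,\varepsilon]$, uniformly in $J$. Since $0\le g\le\lambda$ everywhere,
it follows that
\[
|g(r)-g(0)-g'(0)r|\le Cr^2\qquad\text{for all }r\in\bbr .
\]
Both $\bbe R_t$ and $\bbe R_t^2$ are $O(t)$, so $\bbe g(R_t)=\nu(J)+O(t)$. Inserting
the two estimates in \eqref{split} proves \eqref{interval}.

For the first equality in \eqref{moment}, apply \eqref{interval} to each of the
intervals in the identity
\[
p^{[i]}(x)=p(-1)\one_{I_i}(x)+\int_{-1}^1p'(w)\,
\one\{x\in I_i,\ \tau_i(x)\ge w\}\,\dd w .
\]
The second equality holds because $s$ varies by $O(h)$ over a cell.\qed

\section{Proof of the pointwise limit theorem}\label{AppB}

We first bound the bias. By \eqref{est} and \eqref{moment},
$\bbe\hat s(x)=h^{-1}\int K_z^{[i]}\,\dd\nu+O(\bar\pi/h)$. On $I_i$, the function $s$ is
within $O(h^\alpha)$ of its Taylor polynomial of degree $\ell\le k$ about the midpoint.
The bounded kernel $K_z$ reproduces this polynomial. Hence, uniformly in $x\in[a,b)$,
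\begin{equation}\label{bias}
\bbe\hat s(x)-s(x)=O(m\bar\pi+m^{-\alpha}).
\end{equation}
Under the hypotheses of Theorem \ref{point}, this is $o(1/c_T)$. The same hypotheses
give $h\to0$, $\bar\pi/h\to0$ and $Th\sim(b-a)c_T^2\to\infty$.

Now $\sqrt{Th}\,(\hat s(x)-\bbe\hat s(x))$ is a sum of independent centered variables,
each bounded by $C/\sqrt{Th}$. Applying \eqref{moment} to $K_z^2$ and to $K_z$, we find
that its variance is $s(x)\|K_z\|^2+O(h+\bar\pi/h)$. Since $\|K_z\|\ge1$, Lindeberg's
theorem yields the stated limit. The last assertion of the theorem follows by
substitution.\qed

\section{Proofs of the uniform limit theorem and its extensions}\label{AppC}

Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. We use
Mills' relation $\bar\Phi(u)\sim e^{-u^2/2}/(u\sqrt{2\pi})$ as $u\to\infty$. We also use
the Berry--Esseen inequality (\cite{Feller}, Section XVI.5): if
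$\eta_1,\dots,\eta_L$ are i.i.d.\ and centered, with total variance $v>0$, then
\begin{equation}\label{BE}
\sup_x\bigl|\bbp(\eta_1+\dots+\eta_L\le x\sqrt v)-\Phi(x)\bigr|
\le3v^{-3/2}L\,\bbe|\eta_1|^3 .
\end{equation}

\begin{lmma}\label{poisson}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ with a law $F_n$ such that $\rho=F_n(D)\to0$. Let
$N$ be the point process of those $\xi_r$ that lie in $D$, and let $\Pi$ be a Poisson
process on $D$ with the same mean measure. Then
$\sup_A|\bbp(N\in A)-\bbp(\Pi\in A)|\to0$.
\end{lmma}

\begin{proof}
Write $\Po_\lambda(j)$ for the Poisson probabilities with mean $\lambda$. Realize $\Pi$
as the restriction to $D$ of a Poisson process on $\bbr$ with mean measure $nF_n$. The
number of points outside $D$ is Poisson with mean $n(1-\rho)$ and is independent of
$\Pi$. Given that there are $n$ points in all, $\Pi$ has the law of $N$. Thus
\[
\bbp(N\in A)
=\frac{\bbe\bigl[\one_A(\Pi)\Po_{n(1-\rho)}(n-\Pi(D))\bigr]}{\Po_n(n)}
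\le\frac{\max_j\Po_{n(1-\rho)}(j)}{\Po_n(n)}\,\bbp(\Pi\in A).
\]
By Stirling's formula,
$\max_j\Po_\lambda(j)=\Po_\lambda(\lfloor\lambda\rfloor)\sim(2\pi\lambda)^{-1/2}$ as
$\lambda\to\infty$, so the last fraction tends to $1$. Apply the bound to $A$ and to
its complement.
\end{proof}

\begin{lmma}\label{tail}
Let $\Pi$ be a Poisson process with finite mean measure $\mu$, and let
$S=\int f\,\dd(\Pi-\mu)$, where $|f|\le\epsilon$ and $\int f^2\,\dd\mu=1$. If $u\ge1$
and $\epsilon u^3\le1$, then
\[
\bbp(S>u)=\bar\Phi(u)\bigl(1+O(\epsilon u^3)\bigr),
\]
with an absolute constant.
\end{lmma}

\begin{proof}
Let $\psi(\theta)=\log\bbe e^{\theta S}=\int(e^{\theta f}-1-\theta f)\,\dd\mu$. Since
$|uf|\le1$, Taylor's formula gives
\begin{equation}\label{psi}
\psi(u)=\frac{u^2}2+O(\epsilon u^3),\qquad
\psi'(u)=u+O(\epsilon u^2),\qquad
v:=\psi''(u)=1+O(\epsilon u),
\end{equation}
and also $e^{-1}\le v\le e$. Define $\dd\tilde\bbp=e^{uS-\psi(u)}\,\dd\bbp$. Under
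$\tilde\bbp$, the variable $S-\psi'(u)$ has log-Laplace transform
$\int(e^{\theta f}-1-\theta f)e^{uf}\,\dd\mu$. For every $L$, it is therefore distributed
as a sum of $L$ independent copies of a compensated integral $\eta$ of $f$, taken for a
Poisson process with mean measure $e^{uf}\mu/L$. The second cumulant of $\eta$ is $v/L$
and the fourth is at most $\epsilon^2v/L$. Hence
\[
L\,\bbe|\eta|^3\le L(\bbe\eta^2\,\bbe\eta^4)^{1/2}\le v(\epsilon^2+3v/L)^{1/2}.
\]
Letting $L\to\infty$ in \eqref{BE}, we see that the distribution function of
$(S-\psi'(u))/\sqrt v$ under $\tilde\bbp$ is within $O(\epsilon)$ of $\Phi$. By
\eqref{psi}, that of $S-u$ is within $O(\epsilon u^2)$ of $\Phi$. Consequently,
\begin{align*}
e^{u^2-\psi(u)}\,\bbp(S>u)
&=\tilde\bbe\bigl[e^{-u(S-u)}\one\{S>u\}\bigr]
=\int_0^\infty ue^{-ux}\,\tilde\bbp(0<S-u\le x)\,\dd x\\
&=\int_0^\infty e^{-ux}\,\dd\Phi(x)+O(\epsilon u^2)
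=e^{u^2/2}\bar\Phi(u)+O(\epsilon u^2).
\end{align*}
To finish, use the first estimate in \eqref{psi} and the bound
$e^{u^2/2}\bar\Phi(u)\ge1/(Cu)$, valid for $u\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: finitely many sums.}
Let $N$ be the point process of the increments that lie in $D$, and let
$\mu=n\bbp(X_\delta\in\cdot\,)|_D$ be its mean measure. For a polynomial $p$, put
\[
S_i(p)=\frac1{\sqrt{Th\,s(x_i)}}\int p^{[i]}\,\dd(N-\mu).
\]
This is linear in $p$. Let $p_z=K_z/(k+1)$. Since $s(x)/s(x_i)=1+O(h)$ on $I_i$,
formulas \eqref{est} and \eqref{Mn} give
\[
(1-Ch)M^*\le M_n\le(1+Ch)M^*,\qquad
M^*:=\max_{i\le m}\,\sup_{|z|\le1}|S_i(p_z)| .
\]
It is thus enough to prove that $\bbp(M^*\le u)\to e^{-\kappa'e^{-y}}$ for every
deterministic sequence $u=(b_m+y/a_m)(1+O(h))$. Such a sequence satisfies
$u^2=2\log m+2y-\log(4\pi\log m)+o(1)$, so Mills' relation gives
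\begin{equation}\label{level}
m\bar\Phi(u)\to e^{-y}.
\end{equation}
If $k=0$, then $p_z=1$. If $k=1$, then $p_z(w)=(1+3zw)/2$ is affine in $z$. In both
cases,
\begin{equation}\label{ends}
\sup_{|z|\le1}|S_i(p_z)|=\max_{p\in\calP}S_i(p),\qquad
\calP:=\{\pm p_1,\pm p_{-1}\}.
\end{equation}
The set $\calP$ has exactly $\kappa'$ elements, and each has norm $1$.

\smallskip\noindent
\emph{Step 2: Poissonization.}
By \eqref{interval} and (i), $\bbp(X_\delta\in D)=O(\delta)\to0$. As $M^*$ is a function
of $N$, Lemma \ref{poisson} allows us to replace $N$ by a Poisson process with mean
measure $\mu$. We do so from now on. The families $S_1(\cdot),\dots,S_m(\cdot)$ are then
independent, because the cells are disjoint.

\smallskip\noindent
\emph{Step 3: one sum.}
Fix a polynomial $p\ne0$. All estimates below are uniform in $i$. By \eqref{moment} and
(i),
\[
v_i:=\Var S_i(p)=\frac{\bbe(p^2)^{[i]}(X_\delta)}{\delta h\,s(x_i)}
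=\|p\|^2+O(h+\delta/h)=\|p\|^2+o(u^{-2}).
\]
The integrand of $S_i(p)/\sqrt{v_i}$ is bounded by $\epsilon=C/\sqrt{Th}$, and
$\epsilon u^3\to0$ by (ii). Lemma \ref{tail} and Mills' relation therefore give
$\bbp(S_i(p)>u)\sim\bar\Phi(u/\sqrt{v_i})\sim\bar\Phi(u/\|p\|)$. In view of
\eqref{level},
\begin{equation}\label{one}
m\,\bbp(S_i(p)>u)\longrightarrow
\begin{cases}
e^{-y},&\|p\|=1,\\
0,&\|p\|<1.
\end{cases}
\end{equation}
This is trivially true for $p=0$ as well.

\smallskip\noindent
\emph{Step 4: the maximum.}
Let $p$ and $q$ be distinct elements of $\calP$. If $S_i(p)$ and $S_i(q)$ both exceed
$u$, then so does $S_i((p+q)/2)$. The midpoint of two distinct unit vectors has norm
less than $1$, so this event has probability $o(1/m)$ by \eqref{one}. Bonferroni's
inequalities and \eqref{one} now give, uniformly in $i$,
\begin{equation}\label{cell}
\bbp\Bigl(\max_{p\in\calP}S_i(p)>u\Bigr)=\frac{\kappa'e^{-y}+o(1)}m .
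\end{equation}
By \eqref{ends} and independence,
\[
\bbp(M^*\le u)=\prod_{i=1}^m\Bigl(1-\frac{\kappa'e^{-y}+o(1)}m\Bigr)
\longrightarrow e^{-\kappa'e^{-y}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{band}]
By \eqref{bias}, replacing $\bbe\hat s$ by $s$ in \eqref{Mn} changes $a_mM_n$ by at most
$Ca_m\sqrt{Th}\,(m\delta+m^{-\alpha})$, which tends to $0$. The limit in \eqref{gumbel}
is continuous in $y$, so it is unaffected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{higher}]
The set $\calP$ still consists of four distinct unit vectors, so \eqref{cell} holds with
$\kappa'=4$. Only \eqref{ends} needs a substitute.

Put $c=3/(k+1)^2$ and, for $0\le z<1$, let $d_z=(p_1-p_z)/(1-z)$. The norms $\|d_z\|$ are
bounded. Using $Q_1(z)=z$, and $|Q_j(z)|\le1$ for the other indices, we get
\[
\|p_z\|^2\le1-c(1-z^2),\qquad\langle p_1d_z\rangle\ge c .
\]
We can therefore fix $\omega\in(0,1)$ such that $\|p_1-\omega d_z\|^2\le1-c\omega$ for all
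$z\in[0,1)$. Let $B$ be the closed ball of radius $\sqrt{1-c\omega}$ about $0$ in the
space of polynomials of degree at most $k$. If $0\le z\le1-\omega$, then $p_z\in B$. If
$1-\omega<z<1$, then $p_z$ lies on the segment from $p_1$ to $p_1-\omega d_z\in B$. Since
$p_{-z}(w)=p_z(-w)$, it follows that every $\pm p_z$ with $|z|\le1$ lies in the convex
hull of $\calP\cup B$.

The space is finite-dimensional, so $B$ lies in the convex hull of a finite subset
$\calQ$ of the open unit ball. By linearity,
\[
\max_{p\in\calP}S_i(p)\le\sup_{|z|\le1}|S_i(p_z)|\le\max_{p\in\calP\cup\calQ}S_i(p).
\]
By \eqref{one}, the elements of $\calQ$ add only $o(1/m)$ to the probability in
\eqref{cell}. The rest of the proofs of Theorem \ref{main} and Corollary \ref{band} is
unchanged.
\end{proof}

\end{document}
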